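\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\noi}{\noindent}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ofr}{\mathfrak o}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\Gfr}{\mathfrak g}
\newcommand{\Hfr}{\mathfrak h}
\newcommand{\Tfr}{\mathfrak t}
\newcommand{\Mfr}{\mathfrak m}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\sect}[1]{\par\bigskip\noi{\bf #1}\par\nobreak\medskip}
\newcommand{\stat}[2]{\par\medskip\noi{\bf #1.} {\it #2}\par\medskip}
\newcommand{\proof}{\noi{\it Proof}. }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\begin{document}

\centerline{\bf Buildings of reductive groups, Lie algebra filtrations}
\centerline{\bf and torsion primes}
\bigskip
\centerline{\it Claude. Autonomous unpublished manuscript}
\vskip1cm

\centerline{\bf Abstract}
\medskip

Let $F$ be a non-archimedean local field of residual characteristic $p$, and let
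$H\subset G$ be connected reductive $F$-groups, with $G$ tamely ramified and $H$
of arbitrary ramification. If $p$ is odd and is not a torsion prime for $G$, we
construct an affine equivariant embedding of the building of $H$ in that of $G$
which sends apartments into apartments and is compatible with the Lie algebra
filtrations. For centralizers, $p=2$ is allowed as well. At every torsion prime
the result fails, over some finite extension of $F$, already for a maximal torus.
When $H$ has maximal rank, we prove for every odd $p$ and every $G$ that the
filtrations determine the embedding up to central translations. These results
address a question of Broussous and Stevens, who treated centralizers in
classical groups.

\sect{Introduction}

Let $F$ be a non-archimedean local field of residual characteristic $p$ and let
$\varphi:H\to G$ be a morphism of connected reductive $F$-groups. A point $y$ of
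the enlarged building $I(G,F)$ defines a filtration $(\Gfr_{y,r})_{r\in\RR}$ of
$\Gfr(F)$, recalled in {\S}2, and likewise for $H$. We look for maps
$j:I(H,F)\to I(G,F)$ such that:
\smallskip

\noi a) $j$ is affine;

\noi b) $j$ is $H(F)$-equivariant;

\noi c) the image of each apartment lies in an apartment;

\noi d) $d\varphi^{-1}(\Gfr_{j(x),r})=\Hfr_{x,r}$ for all $x$ and $r$.
\smallskip

\noi We write d$'$) for the weaker condition
$d\varphi(\Hfr_{x,r})\subset\Gfr_{j(x),r}$.

Broussous and Lemaire \cite{BL} found such maps for centralizers of fields in
${\rm GL}(m,D)$. Broussous and Stevens \cite{BS} found them for centralizers of
Lie algebra elements in classical groups, $p$ being odd. They conjectured a
uniqueness statement, and ended by asking whether a map with properties a), b)
and d) exists for a general $\varphi$, and when d) characterizes it. Skodlerack
\cite{Sk} proved the conjecture and included the quaternionic forms, again for
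$p$ odd. For general groups, Landvogt \cite{La} obtains a), b) and c); see also
\cite{Zi}. Property d) is familiar for tame twisted Levi subgroups \cite{Ad}, and
in that setting, under hypotheses on $p$, a uniqueness statement comes from the
work of Kim and Murnaghan on good elements \cite{KM}. The main difficulty left is
wild ramification of $H$, for which Galois descent of buildings fails.

Call a group {\it tame} if it splits over a tamely ramified extension. We prove
the following.

\stat{Theorem A}{Let $G$ be tame. Suppose that $p$ is not a torsion prime for
$G$, or that $H$ is tame. Then for every $\varphi:H\to G$ there is a map $j$
satisfying {\rm a), b), c)} and {\rm d$'$)}. If $\ker\varphi$ is finite of order
prime to $p$, then $j$ is injective, and it satisfies {\rm d)} provided that $p$
is odd or that $\pi_1(H_{\rm der})$ has odd order.}

When $2$ is not a torsion prime for $G$, the last proviso holds for the connected
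centralizer of any torus, or of any semisimple element of $\Gfr(F)$.

\stat{Theorem B}{Let $p$ be odd, let $G$ be arbitrary, and let $H\subset G$
contain a maximal torus of $G$. Let $Z$ be the maximal split central torus of
$H$. For $x\in I(H,F)$, the set of $y\in I(G,F)$ with
$\Hfr_{x,r}\subset\Gfr_{y,r}$ for all $r$ is either empty or a single orbit under
the translations by $X_*(Z)\otimes\RR$.}

\stat{Theorem C}{If $p$ is a torsion prime for $G$, then over some finite
extension of $F$ there is a maximal torus $H$ of $G$ for which no map satisfies
{\rm d$'$)}.}

So, for tame $G$, maps with properties a)--d) exist for all centralizers of tori,
over all finite extensions of $F$, {\it if and only if} $p$ is not a torsion
prime. Unitary, symplectic and orthogonal groups have no odd torsion prime. For
them, with $p$ odd, Theorem A extends the existence results of \cite{BS} and
\cite{Sk} from centralizers to all connected reductive subgroups. It also covers
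centralizers in symplectic and unramified unitary groups when $p=2$, and all
subgroups of $G_2$ for $p\geq3$, of $F_4,E_6,E_7$ for $p\geq5$ and of $E_8$ for
$p\geq7$. Theorem B involves no tameness or torsion hypothesis. We work only with
connected reductive groups, so the inseparable elements allowed in \cite{BS} and
\cite{Sk} are not covered.

The map $j$ is built over a splitting field and then composed with the nearest
point projection onto $I(G,F)$. The key fact is Theorem 4.1: away from torsion
primes, this projection never lowers the depth of a rational element of $\Gfr$.
Its proof uses the quasi-logarithms of Kazhdan and Varshavsky \cite{KV}.

In {\S}1,2 we fix notation and describe the filtrations by means of norms. Two
criteria for a point to lie in the building of a subgroup are given in {\S}3, and
the projection is studied in {\S}4. Theorem A is proved in {\S}5,6. In {\S}7 we
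attach to a maximal torus a subgroup which controls both uniqueness and the
obstruction to existence. Theorem B is proved in {\S}8 and Theorem C in {\S}9,
which ends with examples concerning the other hypotheses.

\sect{1. Notation}

The valuation $v$ of $F$ is extended to an algebraic closure, and $\ofr_F$,
$\pfr_F$ have their usual meaning. Field extensions are finite and separable,
except for the maximal unramified extension $L^{\rm un}$ of a field $L$. We write
$G_{\rm der}$ for the derived group of $G$ and $G_{\rm sc}$ for its simply
connected cover.

Let $T$ be a maximal torus of $G$. Following \cite{St}, $p$ is a {\it torsion
prime} for $G$ if $X_*(T)/\ZZ\Sigma^\vee$ has $p$-torsion for some closed
subsystem $\Sigma$ of the absolute root system. Equivalently, $p$ divides
$|\pi_1(G_{\rm der})|$ or occurs for some irreducible component in this list: $2$
for $B_n$ ($n\geq3$), $D_n$ ($n\geq4$), $G_2$; $2,3$ for $F_4,E_6,E_7$; $2,3,5$
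for $E_8$.

The apartment of a maximal split torus $S$ is denoted $A(S)$. Buildings are
metrized by a Weyl and Galois invariant scalar product. We use the following
standard facts (\cite{BT1}, \cite{KP}).
\smallskip

\noi (B1) $I(G,F)$ is a complete CAT(0) space on which $G(F)$ acts cocompactly.
Thus closed convex subsets admit nearest point projections, and an isometric
action with bounded orbits on such a subset has a fixed point. A convex subset
isometric to a Euclidean space lies in an apartment (\cite{AB}, Theorem 11.53; the
system of apartments is complete because $F$ is).

\noi (B2) For $L/F$ Galois, $I(G,F)$ is canonically a closed convex subset of
$I(G,L)$, and each of its apartments lies in an apartment of $I(G,L)$. It is fixed
by $\Gal(L/F)$, and is the whole fixed set if $L/F$ is tame.

\noi (B3) If $Z\subset G$ is a split torus, the union of the $A(S)$ with
$S\supset Z$ is a copy of $I(Z_G(Z),F)$. The space $X_*(Z)\otimes\RR$ acts on it by
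translations $y\mapsto y+\lambda$.

\sect{2. Norms and depth functions}

Suppose first that $G$ is split. Fix a Chevalley model over $\ofr_F$, with split
maximal torus $T$ and corresponding point $o\in A(T)$. Let $(\rho,V)$ be a
representation of the model, with an $\ofr_F$-basis of vectors $e_i$ of weights
$\omega_i$. Each $y\in I(G,L)$ defines an additive norm $\nu_y$ on $V\otimes L$ by
$$
\nu_{o+\lambda}\Big(\sum c_ie_i\Big)=\min_i\big(v(c_i)+\langle\omega_i,\lambda\rangle\big),
\qquad \nu_{gy}=\nu_y\circ\rho(g)^{-1}\quad(g\in G(L)).
$$
These norms are compatible with field extensions, tensor products and duals, and
morphisms of representations over $\ofr_F$ do not decrease them (\cite{Co},
\cite{Zi}). For an endomorphism $u$, $\nu_y(u)$ denotes the operator norm.

The norm on the adjoint representation is the {\it depth function} $d_y$. We have
$d_y([X,Y])\geq d_y(X)+d_y(Y)$ and $\nu_y(d\rho X)\geq d_y(X)$. If $\rho$ is a
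closed immersion over $\ofr_F$, the latter is an equality, and $\nu_y$ determines
$y$. The function $d_y$ depends only on the image of $y$ in the reduced building.

For general $G$ we define $d_y$ on $\Gfr(F)$ by restriction from a splitting
field, and put $\Gfr_{y,r}=\{X\in\Gfr(F)\,;\,d_y(X)\geq r\}$. For a torus $T$ the
depth function is
$$
d_T(X)=\min_{\chi\in X^*(T)}v(d\chi(X)).
$$
This is the filtration of Moy and Prasad \cite{MP}, and for the groups of
\cite{BS} it is the lattice filtration used there (cf.\ \cite{Le}). Other
normalizations exist for wild tori and for wild odd unitary groups; we always use
the one above.

Given $\varphi:H\to G$, a pair $(x,y)\in I(H,F)\times I(G,F)$ is {\it adapted} if
$d_y(d\varphi X)\geq d_x(X)$ for all $X\in\Hfr(F)$. Thus d$'$) says that every pair
$(x,j(x))$ is adapted. If $H$ is a maximal torus $T$ of $G$, the condition does not
involve $x$, and we say that $y$ is {\it adapted to} $T$.

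\stat{Lemma 2.1}{An adapted pair remains adapted over any tame Galois extension
$F'/F$.}

\proof By tameness, $F'$ has an $F$-basis $(c_i)$ whose dual basis for the trace
satisfies $v(c_i^*)=-v(c_i)$. For $X\in\Hfr(F')$ we have $X=\sum c_iX_i$ with
$X_i={\rm Tr}(c_i^*X)\in\Hfr(F)$. Since $d_x$ is Galois invariant,
$d_x(X_i)\geq d_x(X)-v(c_i)$. Apply the hypothesis to the $X_i$.\qed

\stat{Lemma 2.2}{Let $T$ be a maximal torus of $G$, split over $L$, and $TU$ a
Borel subgroup over $L$.

\noi i) For $y\in I(G,L)$, $Y\in\Tfr(L)$ and $N\in{\rm Lie}(U)(L)$, we have
$d_y(Y+N)\leq d_T(Y)$.

\noi ii) If $y$ is adapted to $T$, its image in $I(G_{\rm sc},F)$ is adapted to the
preimage $T_{\rm sc}$ of $T$.}

\proof By the Iwasawa decomposition, $y=ua$ with $u\in U(L)$ and $a$ in the
apartment of $T$ over $L$. Then $\Ad(u)^{-1}(Y+N)=Y+N'$ with $N'\in{\rm Lie}(U)(L)$,
and $d_y(Y+N)=\min(d_T(Y),d_a(N'))$. This gives i).

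For ii), let $X\in\Tfr_{\rm sc}(F)$ have image $Y\in\Tfr(F)$, and take $N=0$. The map
$\Gfr_{\rm sc}\to\Gfr$ is isometric on ${\rm Lie}(U)$, so
$d_y(X)=\min(d_{T_{\rm sc}}(X),d_a(N'))$. By hypothesis
$d_a(N')\geq d_T(Y)\geq d_{T_{\rm sc}}(X)$.\qed

\sect{3. The buildings of certain subgroups}

In this section $G$ is quasi-split with reduced relative root system, $S$ is a
maximal split torus, and $U$ is the unipotent radical of a Borel subgroup
containing $T_0=Z_G(S)$. Every point of $I(G,F)$ is $ua$, with $u\in U(F)$ and a
unique $a\in A(S)$. The root group of a relative root $b$ is parametrized by its
Lie algebra, $X\mapsto x_b(X)$, and $x_b(X)$ fixes $a$ if and only if
$d_a(X)\geq0$. An element of $U(F)$ fixes $a$ if and only if its components in the
root groups do. We write $U_n$ for the product of the root groups of height at
least $n$.

Let $M\supset T_0$ be a connected reductive $F$-subgroup whose absolute roots are
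the roots of $G$ lying in some subgroup of $X^*(T_0)$. The set $M(F)A(S)$ is a copy
of $I(M,F)$, and at its points the depth functions of $G$ restrict to those of
$M$. Let $e:\Gfr\to\Mfr$ be the projection which kills the other root spaces. It
commutes with $\Ad(M)$.

\stat{Lemma 3.1}{Suppose that no root of $S$ in $\Gfr/\Mfr$ is divisible by $p$ in
$X^*(S)$. If $y\in I(G,F)$ satisfies $d_y(eX)\geq d_y(X)$ for all $X\in\Gfr(F)$, then
$y\in I(M,F)$.}

\proof Write $y=ua$. It suffices to show that if $u\in U_n(F)$, then
$y\in M(F)U_{n+1}(F)a$, for the hypothesis is invariant under $M(F)$. Translating
$y$ by $M(F)$, we may assume that $u\equiv\prod x_b(X_b)$ modulo $U_{n+1}$, where $b$
runs over the roots of height $n$ outside $M$.

Let $\lambda\in X_*(S)$ and $Y=d\lambda(1)$, so that $d_a(Y)\geq0$. By hypothesis
$Y'=\Ad(u)^{-1}e\,\Ad(u)Y$ satisfies $d_a(Y')\geq0$. Modulo ${\rm Lie}(U_{n+1})$ we have
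$$
\Ad(u)Y\equiv Y-\sum\langle b,\lambda\rangle X_b,\qquad e\,\Ad(u)Y\equiv Y,\qquad
Y'\equiv Y+\sum\langle b,\lambda\rangle X_b .
$$
For each $b$ we can choose $\lambda$ with $\langle b,\lambda\rangle$ prime to $p$. Hence
$d_a(X_b)\geq0$ and $x_b(X_b)$ fixes $a$. So $u$ may be replaced by
$u\prod x_b(X_b)^{-1}\in U_{n+1}(F)$.\qed

The next lemma is known (\cite{BT2} for the symplectic group, \cite{GY} for $G_2$).
We include a proof, valid for every $p$.

\stat{Lemma 3.2}{Let $G$ be the split group ${\rm SL}_{2n}$ or ${\rm Spin}_8$, and
$\theta$ a pinned automorphism of order $2$ or $3$ respectively, so that $G^\theta$ is
${\rm Sp}_{2n}$ or $G_2$. Then the fixed set of $\theta$ in $I(G,F)$ is
$I(G^\theta,F)=G^\theta(F)A(S)^\theta$.}

\proof In these types the root groups have coordinates with
$\theta(x_\alpha(c))=x_{\theta\alpha}(c)$, and the root groups in one orbit commute. Let
$y=ua$ be fixed by $\theta$. Then $\theta a=a$, and $u^{-1}\theta(u)$ fixes $a$.

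Suppose $u\in U_n(F)$, with coordinates $c_\alpha$ in height $n$. Each
$x_\alpha(c_{\theta^{-1}\alpha}-c_\alpha)$ fixes $a$. Multiplying $u$ on the right by
elements fixing $a$, we make $c_\alpha$ constant on $\theta$-orbits. Then
$u\in G^\theta(F)U_{n+1}(F)$, and we conclude by induction.\qed

\sect{4. The nearest point projection}

\stat{Theorem 4.1}{Let $G$ be tame and suppose that $p$ is not a torsion prime for
$G$. Let $L/F$ be Galois, let $z\in I(G,L)$ be fixed by $\Gal(L/F)$, and let $y$ be
the point of $I(G,F)$ nearest to $z$. Then $d_y(X)\geq d_z(X)$ for all
$X\in\Gfr(F)$.}

\proof {\it Step 1: tame base change.} Let $F'/F$ be tame and Galois. The point of
$I(G,F')$ nearest to $z$ in $I(G,LF')$ is Galois invariant, so it is $y$ by (B2). We
may therefore replace $F$ by $F'$ whenever we wish. In particular we assume $G$
split.
\smallskip

{\it Step 2: reduction to simple factors.} A central isogeny of degree prime to
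$p$ identifies the buildings, the Lie algebras and the depth functions. As $p$
does not divide $|\pi_1(G_{\rm der})|$, we may assume that $G_{\rm der}=\prod G_i$ is
simply connected, with simple factors $G_i$.

If $G_i$ is ${\rm SL}_n$ or ${\rm Sp}_{2n}$, its standard representation extends to a
morphism from $G$ to $\hat G_i={\rm GL}_n$ or ${\rm GSp}_{2n}$, trivial on the other
factors. Otherwise the centre of $G_i$ has order prime to $p$, and we let
$G\to\hat G_i$ be the projection onto the adjoint group of $G_i$. The morphism
$G\to\prod\hat G_i\times G/G_{\rm der}$ is an isomorphism on root groups, and its kernel
is finite of order prime to $p$. So its differential preserves depth. The reduced
building of $G$ is the product of those of the $\hat G_i$, and nearest points are
found factor by factor. It is thus enough to treat each $\hat G_i$.
\smallskip

{\it Step 3: groups with a non-degenerate trace form.} Suppose that $G$ has a
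closed immersion $\rho$ into ${\rm GL}(V)$ over $\ofr_F$ whose trace form is
non-degenerate modulo $\pfr_F$. This holds for ${\rm GL}_n$, and for ${\rm SO}_n$ with
$p$ odd. Taking the adjoint representation, it also holds for $F_4,E_6,E_7$ with
$p\geq5$ and for $E_8$ with $p\geq7$. The orthogonal projection
${\rm pr}:{\rm End}(V)\to\Gfr$ is then a morphism of representations over $\ofr_F$.
Consider the quasi-logarithm (\cite{KV}, 1.8)
$$
\ell(g)={\rm pr}(\rho(g)-1).
$$

Let $G(L)_{z,r}$, $r>0$, be the Moy--Prasad subgroups. Suppose that
$u\in G(L)_{z,r}$ corresponds to the class of $Y$ under the isomorphism
$G(L)_{z,r}/G(L)_{z,r+}\simeq\Gfr(L)_{z,r}/\Gfr(L)_{z,r+}$. Then
$\nu_z(\rho(u)-1-d\rho Y)>r$, as one checks on root elements and on the torus. So
for $g\in G(L)_{z,0+}$,
$$
\ell(gu)-\ell(g)={\rm pr}\big(\rho(g)(\rho(u)-1)\big)\equiv Y\pmod{\Gfr(L)_{z,r+}}.
$$
By successive approximation, $\ell$ is a bijection from $G(L)_{z,0+}$ onto
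$\Gfr(L)_{z,0+}$. It is Galois equivariant, since $z$ is fixed.

Suppose now that $X\in\Gfr(F)$ has $d_y(X)<d_z(X)$. The valuations of elements of
tame extensions are dense in $\RR$. So, after Step 1 and multiplication of $X$ by a
scalar, we have $d_y(X)<0<d_z(X)$. Then $X=\ell(g)$ with $g\in G(F)\cap G(L)_{z,0+}$.
The element $g$ fixes $z$ and preserves $I(G,F)$, hence fixes $y$. Therefore
$\nu_y(\rho(g)-1)\geq0$ and $d_y(X)\geq0$, a contradiction.
\smallskip

{\it Step 4: the remaining groups.} These are ${\rm GSp}_{2n}$, and $G_2$ with $p$
odd. Embed them in $G'={\rm GL}_{2n}$ and $G'={\rm Spin}_8$ respectively. The embeddings
preserve depth, and the theorem holds for $G'$ by Steps 2 and 3. We work in the
reduced buildings. The automorphism $\theta$ of Lemma 3.2 fixes $z$, hence also the
point $y'$ of the building of $G'$ over $F$ nearest to $z$. By that lemma $y'$ lies
in the building of $G$ over $F$. So $y'=y$, and the result follows from the case of
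$G'$.\qed

\noi{\bf Remark 4.2.} The conclusion of the theorem passes to products, to
restrictions of scalars and to central isogenies of degree prime to $p$. For
$p\geq5$ every absolutely simple group is tame. So Theorem 4.1, and with it the
first case of Theorem A, holds for {\it every} semisimple $G$ when $p\geq5$ is not a
torsion prime.

\sect{5. Embedding the building}

We fix $\varphi:H\to G$ and start over a splitting field. The following statement
adds control of the depth to Landvogt's theorem \cite{La}, from which the idea of
starting with a fixed point of a bounded subgroup is taken.

\stat{Proposition 5.1}{Let $L/F$ be a Galois extension splitting $H$ and $G$. There
is a map $f:I(H,L)\to I(G,L)$, equivariant for $H(L)$ and $\Gal(L/F)$, such that every
pair $(x,f(x))$ is adapted over $L$. It maps each apartment affinely into an
apartment, with linear part $\varphi_*$.}

\proof Let $\mathcal H$ be a Chevalley model of $H$ over $\ofr_L$, with split maximal
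torus $T$. Let $x_0\in A(T)$ be the corresponding point, taken with trivial central
component. Its fixer in $H(L')$ is $\mathcal H(\ofr_{L'})$, for every $L'/L$. Let
$\Omega$ be the set of points of $I(G,L)$ fixed by $\varphi(\mathcal H(\ofr_{L^{\rm un}}))$.
It is closed and convex. It is non-empty, since this group together with
$\Gal(L^{\rm un}/L)$ has bounded orbits in $I(G,L^{\rm un})$. Fix $y_0\in\Omega$.
\smallskip

(i) {\it For every $L'/L$, the group $\varphi(\mathcal H(\ofr_{L'}))$ fixes $y_0$, and
$(x_0,y_0)$ is adapted over $L'$.} Take a closed immersion $\rho$ of the model of
$G$ and a basis splitting $\nu_{y_0}$. The condition $\nu_{y_0}(u)\geq0$ is a system of
inequalities $v(u_{ik})\geq c_{ik}$ on the entries of $u$. Write a non-zero entry of
$\rho\circ\varphi$ as $t\psi$, where $t\in L^\times$ and $\psi\in\ofr_L[\mathcal H]$ has
non-zero reduction. As $\mathcal H$ is smooth, $\psi$ takes a unit value on
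$\mathcal H(\ofr_{L^{\rm un}})$, so $v(t)\geq c_{ik}$. The inequalities therefore hold on
$\mathcal H(\ofr_{L'})$, and for the differential on ${\rm Lie}(\mathcal H)\otimes\ofr_{L'}$.
This proves (i).
\smallskip

(ii) {\it The point $y_0$ lies in $I(Z_G(\varphi T),L)$.} In the Lie algebra of the
adjoint group of $G$, the projection onto the $\varphi(T)$-invariants is the average
of $\Ad\,\varphi(t)$ over the $m$-torsion points $t$ of $T$, for a large $m$ prime to
$p$. So it does not decrease $d_{y_0}$. No root of an adjoint group is divisible by
$p$, and Lemma 3.1 applies.
\smallskip

Call a point {\it rational} if it is $h(x_0+\lambda)$ with $h\in H(L)$ and
$\lambda\in X_*(T)\otimes\mathbb Q$. Such a point $x$ equals $h'x_0$ with $h'=ht$, for some
$t\in T(L')$ and some $L'/L$. By (i), we may define $f_{y_0}(x)=\varphi(h')y_0$, using any
$h'$ over any extension with $x=h'x_0$, and the pair $(x,f_{y_0}(x))$ is adapted. By
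(ii),
$$
f_{y_0}(h(x_0+\lambda))=\varphi(h)(y_0+\varphi_*\lambda)\in I(G,L).
$$
Any two points share an apartment, so $f_{y_0}$ is Lipschitz. Its continuous
extension to $I(H,L)$ has all the required properties, except perhaps Galois
equivariance.

For $\sigma\in\Gal(L/F)$ the point $\sigma^{-1}x_0$ is rational. Put
$\sigma*y_0=\sigma f_{y_0}(\sigma^{-1}x_0)$. On rational points $f_{y_0}$ is equivariant under
all the groups $H(L')$. Hence $\sigma*y_0\in\Omega$ and
$\sigma f_{y_0}\sigma^{-1}=f_{\sigma*y_0}$. This defines an action of $\Gal(L/F)$ on $\Omega$.
It is isometric, because $\dist(f_{y_0}(x),f_{y_1}(x))=\dist(y_0,y_1)$ for rational $x$.
We take $f=f_{y_0}$ with $y_0$ a fixed point of this action.\qed

For $x\in I(H,F)$, let $j(x)$ be the point of $I(G,F)$ nearest to $f(x)$.

\stat{Proposition 5.2}{The map $j$ satisfies {\rm a), b)} and {\rm c)}. It is
injective if $\ker\varphi$ is finite.}

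\proof Equivariance is clear. The function $\delta(x)=\dist(f(x),I(G,F))$ on $I(H,F)$
is continuous, convex and $H(F)$-invariant. By cocompactness it is bounded. So it
is constant on every apartment, and hence constant.

Let $x_t$, $0\leq t\leq1$, parametrize a segment affinely, and let $y_t$ parametrize
the segment from $j(x_0)$ to $j(x_1)$. The function $t\mapsto\dist(f(x_t),y_t)$ is
convex, is at least $\delta$, and equals $\delta$ at both ends. So it equals $\delta$
throughout, and $y_t=j(x_t)$. Thus $j$ is affine.

Along a line in an apartment $A$, both $f$ and $j$ move at constant speed, and they
stay at distance $\delta$. The speeds are therefore equal, that is,
$\dist(j(x),j(x'))=\dist(f(x),f(x'))$ for $x,x'\in A$. So $j(A)$ is convex and isometric
to the Euclidean space $f(A)$, and c) follows from (B1). If $\ker\varphi$ is finite,
then $\varphi_*$ is injective, and so are $f$ and $j$.\qed

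\sect{6. Compatibility with Lie algebra filtrations}

We now pass from d$'$) to d). For split groups, the next result is close to
Corollary 1.3 of \cite{PY}.

\stat{Proposition 6.1}{Suppose that $\ker\varphi$ is finite of order prime to $p$,
and that $p$ or $|\pi_1(H_{\rm der})|$ is odd. If $(x,y)$ is adapted, then
$d_y(d\varphi X)=d_x(X)$ for all $X\in\Hfr(F)$.}

\proof By Lemma 2.1 we may assume that $H$ is quasi-split. Let $x\in A(S)$ and
$T=Z_H(S)$. Over a splitting field $L$, let $T'$ be a split maximal torus of $G$
containing $\varphi(T)$. The cokernel of $X^*(T')\to X^*(T)$ is finite of order prime to
$p$, so $d_{T'}\circ d\varphi=d_T$.

Suppose that $d_y(d\varphi X)>d_x(X)=r$. The decomposition
$\Hfr=\Tfr\oplus\bigoplus\Hfr_b$ under $S$ splits $d_x$. Discarding the components of $X$ of
depth greater than $r$, we may assume that all its non-zero components have depth
$r$. By Lemma 2.2 i), $X\notin\Tfr(F)$. Choose $\mu\in X_*(S)$ taking distinct non-zero
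values on the relative roots. Let $b$ maximize $\langle b,\mu\rangle$ subject to
$X_b\neq0$. Replacing $\mu$ by $-\mu$ if necessary, we have $\langle b,\mu\rangle>0$.

The absolute roots above $b$ form a Galois orbit $O$. Put
$\xi=\sum_{\alpha\in O}\alpha^\vee$. Up to the relative Weyl group, $\xi$ is a sum of distinct
simple coroots, so it is primitive in the coroot lattice. Also
$\langle\alpha,\xi\rangle\in\{1,2\}$ for $\alpha\in O$. Under either hypothesis it follows that
$\xi\notin pX_*(T)$, and likewise that $\alpha^\vee\notin pX_*(T)$.

Write $X_b=\sum_{\alpha\in O}X_\alpha$ over $L$. Each $X_\alpha$ has depth $r$. Define
$X'_\alpha\in\Hfr_{-\alpha}(L)$ by $[X_\alpha,X'_\alpha]=d\alpha^\vee(1)$. Then $X'=\sum X'_\alpha$ lies in
$\Hfr(F)$ and $d_x(X')=-r$. A difference of two elements of $O$ is never a root, so
$$
[X,X']=d\xi(1)+N,
$$
where $N$ is a sum of vectors of negative weight for $\mu$. Apply Lemma 2.2 i) to a
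Borel subgroup of $G$ containing $T'$ and the root groups of negative weight for
$\varphi\circ\mu$. We get $d_y(d\varphi[X,X'])\leq d_T(d\xi(1))=0$. On the other hand
$d_y(d\varphi[X,X'])\geq d_y(d\varphi X)+d_y(d\varphi X')>r-r=0$, a contradiction.\qed

\noi{\it Proof of Theorem A}. Take $j$ as in {\S}5. For $x\in I(H,F)$, the point $f(x)$
is Galois invariant. If $H$ is tame, we choose $L/F$ tame, and then $j(x)=f(x)$ by
(B2). If $p$ is not a torsion prime, Theorem 4.1 gives
$$
d_{j(x)}(d\varphi X)\geq d_{f(x)}(d\varphi X)\geq d_x(X),\qquad X\in\Hfr(F).
$$
So d$'$) holds in both cases. The rest is Propositions 5.2 and 6.1.\qed

\sect{7. The subgroup attached to a maximal torus}

In this section $p$ is arbitrary. Let $T$ be a maximal $F$-torus of $G$, split over
a Galois extension $L$, with root system $\Phi$. Put
$$
\Lambda=\{\chi\in X^*(T)\ ;\ v(d\chi(X))>d_T(X)\ \hbox{ for all non-zero } X\in\Tfr(F)\}.
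$$
This is a Galois stable subgroup containing $pX^*(T)$, and it is proper if
$T\neq1$. Let $M\supset T$ be the connected reductive $F$-subgroup with root system
$\Phi\cap\Lambda$, and let $e:\Gfr\to\Mfr$ be the projection of {\S}3. It is defined over $F$.

\stat{Lemma 7.1}{If $y$ is adapted to $T$, then $e$ does not decrease $d_y$ over
any extension of $L$, and $y\in I(M,L)$.}

\proof For each root $\alpha\notin\Lambda$, scaling a suitable element of $\Tfr(F)$ gives
$Y_\alpha\in\Tfr(L)$ with $v(d\alpha(Y_\alpha))=d_T(Y_\alpha)=0$. Moreover $d_y(Y_\alpha)\geq0$, and
$v(d\beta(Y_\alpha))>0$ for all $\beta\in\Lambda$. Let $q$ be the order of the residue field of
$L$. Computing on each root space, we find
$$
e=\lim_{n\to\infty}\ \prod_{\alpha\in\Phi\setminus\Lambda}\Big(1-({\rm ad}\,Y_\alpha)^{(q-1)p^n}\Big).
$$
No operator on the right decreases $d_y$, so neither does $e$. Roots outside
$\Lambda$ are not divisible by $p$, and Lemma 3.1 applies over $L$.\qed

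\stat{Proposition 7.2}{Suppose that $G$ is split and that $L/F$ is totally ramified
of $p$-power degree. If some $y\in I(G,F)$ is adapted to $T$, then $\Gal(L/F)$ acts on
$X_*(T)$ through the Weyl group of $M$.}

\proof Choose an $F$-split maximal torus $T_0$ of $G$ and, by Lemma 7.1, an
$L$-split maximal torus $T'$ of $M$, both with $y$ in their apartments. Then
$T'=gT_0g^{-1}$, with $g$ in the parahoric subgroup $G(L)_{y,0}$.

Let $\sigma\in\Gal(L/F)$. We have $\sigma(c)/c\in1+\pfr_L$ for all $c\in L^\times$. Looking at $T_0$
and its root groups, we see that $\sigma$ acts trivially on $G(L)_{y,0}/G(L)_{y,0+}$. So
$u=\sigma(g)g^{-1}$ lies in $G(L)_{y,0+}$. As $T_0$ is split,
$\sigma(\lambda)=u\lambda u^{-1}$ for all $\lambda\in X_*(T')$.

The apartment of $\sigma(T')\subset M$ also contains $y$, so $\sigma(T')=mT'm^{-1}$ with
$m\in M(L)_{y,0}$. The element $m^{-1}u$ normalizes $T'$, and its image in the reductive
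quotient of $G(L)_{y,0}$ lies in the reductive quotient of $M(L)_{y,0}$. It therefore
acts on $X_*(T')$ by an element of the Weyl group of $M$. This action is that of
${\rm Int}(m^{-1})\circ\sigma$. Since $T$ and $T'$ are conjugate under $M(L)$, the result
follows.\qed

\sect{8. The uniqueness theorem}

Throughout this section $p$ is odd.

\stat{Proposition 8.1}{Let $T$ be a maximal $F$-torus of $G$ and $S$ its maximal
split subtorus. The points adapted to $T$ lie in $I(Z_G(S),F)$, and any two of them
differ by a translation in $X_*(S)\otimes\RR$.}

\proof We use induction on $\dim G$, over all fields at once. The case of a torus
is trivial, and we may assume that an adapted point exists.

By Lemma 2.2 ii) we may replace $G$ by $G_{\rm sc}$. This is a product of restrictions
of scalars of absolutely simple groups, and the torus, the building and the depth
functions decompose accordingly. So we assume $G$ simply connected and absolutely
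simple.

We may also replace $F$ by a tame Galois extension $F'$. Indeed adapted points stay
adapted by Lemma 2.1. If the result holds over $F'$, they lie in
$I(Z_G(S),F')\cap I(G,F)=I(Z_G(S),F)$. The translation relating two of them is Galois
invariant, so it lies in $X_*(S)\otimes\RR$.

We thus assume that $G$ is quasi-split and that the splitting field $L$ of $T$ is
totally ramified, with Galois group a $p$-group $P$. Since $p$ is odd, either $G$ is
split, or $p=3$ and $G$ has type ${}^3D_4$. Let $\Lambda$ and $M$ be as in {\S}7. Note that
$M=G$ forces $p$ to divide $[X^*(T):\ZZ\Phi]$, because $\Lambda$ is proper.
\smallskip

{\it Case 1: $G$ is split and $M\neq G$.} By Proposition 7.2, $M$ is an inner form of a
split group. After an unramified extension it contains a split maximal torus of
$G$. By Lemmas 7.1 and 3.1, the adapted points lie in $I(M,F)$. They are adapted to
$T$ in $M$, and we apply the induction hypothesis.
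\smallskip

{\it Case 2: $G$ has type ${}^3D_4$ and $p=3$.} Here $M\neq G$. The relative root system
has type $G_2$, and none of its roots is divisible by $3$. So if $M$ contains the
centralizer of a split torus of rank $2$, we conclude as in Case 1. This happens
when $S$ has rank $2$.

A Sylow $3$-subgroup of ${\rm Aut}(\Phi)=W(F_4)$ is generated by rotations of order $3$ in
two orthogonal planes. So if $S$ does not have rank $2$, then $P$ contains an element
$w$ with $w^2+w+1=0$, and $S=1$. Each $w$-orbit of roots then spans a subsystem of
type $A_2$. Two distinct such subsystems together have rank $4$, and the only proper
closed subsystem of $D_4$ of rank $4$ is $A_1^4$. Hence $\Phi\cap\Lambda$ is empty or of type
$A_2$.

If it is empty, Lemma 7.1 puts the adapted points in the apartment of $T$ over $L$,
where $P$ has only one fixed point. If it has type $A_2$, then $M_{\rm der}$ is of inner
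type, as $P$ is a $3$-group. After an unramified extension $M_{\rm der}$ contains a split
torus $S_1$ of rank $2$. Then $Z_G(S_1)=S_1Z(M)^\circ\subset M$, and we are done.
\smallskip

{\it Case 3: $M=G$.} Then $G$ is split, and is either ${\rm SL}_n$ with $p\mid n$, or $E_6$
with $p=3$. Let $(\rho,V)$ be the minuscule representation of dimension $n$ or $27$.
Each weight $\omega$ of $V$ generates $X^*(T)/\ZZ\Phi$, and $\ZZ\Phi\subset\Lambda$. Therefore
$$
v(d\omega(X))=d_T(X)\qquad\hbox{for all }X\in\Tfr(F)\hbox{ and all weights }\omega\hbox{ of }V.
\leqno(8.2)
$$
In particular $d\omega$ embeds $\Tfr(F)$ isometrically in $L$. As $L/F$ is totally
ramified, the values of $d_T$ fill exactly $\dim T$ classes of the cyclic $p$-group
$v(L^\times)/v(F^\times)$. So there is $X\in\Tfr(F)$ such that $r=d_T(X)$ has order
$Q\geq\dim T$ in this group. Thus $Q\geq n-1$ for ${\rm SL}_n$, and $9\mid Q$ for $E_6$.

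We claim that {\it if $\lambda$ is a real cocharacter of a maximal torus, and each value
$\langle\omega,\lambda\rangle$ occurs in $V$ with multiplicity divisible by $Q$, then $\lambda=0$}.
For ${\rm SL}_n$, a non-zero $\lambda$ takes at least two values, giving $n\geq2(n-1)$. This is
impossible as $n\geq3$. For $E_6$, take $\lambda\neq0$ dominant. The multiplicity of the
largest value is the size of the orbit of the highest weight under a proper
standard parabolic subgroup of the Weyl group. The highest weight belongs to the
end of a long arm of the Dynkin diagram. Its component in a proper subdiagram is
empty, or of type $A_k$ ($k\leq5$) with this node at an end, or of type $D_5$ with this
node giving the vector representation. So the multiplicity is one of
$1,2,3,4,5,6,10$, and is not divisible by $9$. This proves the claim.

If $\lambda\in X_*(S)$, its eigenspaces in $V$ are defined over $F$ and stable under $X$.
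By (8.2), the determinant of $X$ on an eigenspace of dimension $m$ has valuation
$mr$, so $Q\mid m$. Hence $S=1$.

Finally let $y,y'$ be adapted to $T$, and write $y'=y+\lambda$ in a common apartment. We
have $\nu_y(d\rho X)\geq r$ and $v(\det d\rho X)=r\dim V$. So $d\rho X$ raises the norm $\nu_y$ of
every vector by exactly $r$, and the same holds for $\nu_{y'}$. Let ${\rm gr}(a,b)$ be the
piece of bidegree $(a,b)$ of $V\otimes F$ for the two filtrations defined by $\nu_y$ and
$\nu_{y'}$. Then $X$ induces isomorphisms ${\rm gr}(a,b)\simeq{\rm gr}(a+r,b+r)$. The multiplicity
of a number $c$ among the $\langle\omega,\lambda\rangle$ is
$$
\sum_{a\in\RR/v(F^\times)}\dim{\rm gr}(a,a+c),
$$
which is therefore divisible by $Q$. By the claim, $y=y'$.\qed

\noi{\it Proof of Theorem B}. Let $(x,y)$ and $(x,y')$ be adapted. Pass to an
unramified extension $F'$ over which $H$ is quasi-split, and let $S$ be a maximal
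$F'$-split torus of $H$ with $x\in A(S)$. Then $T=Z_H(S)$ is a maximal torus of $G$, and
$d_x=d_T$ on $\Tfr(F')$. So $y$ and $y'$ are adapted to $T$. By Proposition 8.1 they lie
in $I(Z_G(S),F')$, and $y'=y+\lambda$ with $\lambda\in X_*(S)\otimes\RR$.

If $X\neq0$ lies in the root space of a root $b$ of $S$ in $H$, then
$d_{y'}(X)=d_y(X)+\langle b,\lambda\rangle$. Both depths equal $d_x(X)$ by Proposition 6.1, so
$\langle b,\lambda\rangle=0$. Thus $\lambda$ is central in $H$. By Galois invariance,
$\lambda\in X_*(Z)\otimes\RR$, and $y,y'\in I(Z_G(Z),F)$. Conversely, translations by
$X_*(Z)\otimes\RR$ do not change the depth of the elements of $\Hfr$.\qed

\stat{Corollary 8.3}{In the situation of Theorem B, if $Z=1$ there is at most one
map satisfying {\rm d$'$)}. In general, two maps satisfying {\rm a), b)} and
{\rm d$'$)} differ by a constant translation in $X_*(Z)\otimes\RR$.}

\proof The difference of the two maps is a function $I(H,F)\to X_*(Z)\otimes\RR$. Under a)
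and b) it is affine and $H(F)$-invariant, hence bounded, hence constant.\qed

\sect{9. Torsion primes, examples and a question}

We use a theorem of Steinberg (\cite{St}, Theorem 3.14): over an algebraically closed
field, the centralizers of the semisimple elements of the Lie algebra of a
connected reductive group are all connected if and only if the characteristic is
not a torsion prime. Let $X_*$ be the cocharacter lattice of $G$ and $W$ its Weyl
group. For a torsion prime $p$, the theorem gives $Y\in X_*\otimes\bar{\mathbb F}_p$ whose
stabilizer in $W$ is larger than the group $W_Y$ generated by the reflections in the
roots vanishing on $Y$.
\medskip

\noi{\it Proof of Theorem C}. Write $Y=\sum\xi_i\otimes c_i$, with $\xi_i\in X_*$ and the $c_i$
linearly independent over $\mathbb F_p$. An element of $W$ fixes $Y$ if and only if it
fixes each $\xi_i$ modulo $p$. A root $\alpha$ vanishes on $Y$ if and only if $p$ divides
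each $\langle\alpha,\xi_i\rangle$.

If an element of order prime to $p$ fixes $Y$, we may assume by averaging that it
fixes the $\xi_i$. It is then a product of reflections fixing the $\xi_i$, so it lies in
$W_Y$. Hence there is an element $w\notin W_Y$ which fixes $Y$ and has order $p^n$, with
$n\geq1$.

Put $N=p^{n-1}+1$. Enlarge $F$ so that $G$ is split and $v(p)>N$, where now
$v(F^\times)=\ZZ$. The group $(1+\pfr_F)/(1+\pfr_F^N)$ then has exponent exactly $p^n$. By
local class field theory there is a totally ramified cyclic extension $L/F$ of
degree $p^n$ and conductor at most $N$. By the conductor-discriminant formula, its
different has valuation at most $N$. So there is $\eta\in L$ with ${\rm Tr}_{L/F}(\eta)=1$ and
$v(\eta)\geq-N>-v(p)$.

After an unramified extension of $F$, there is a maximal torus $T$ of $G$, split by
$L$, such that a generator of $\Gal(L/F)$ acts on $X_*(T)\simeq X_*$ by $w$. Indeed over
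$F^{\rm un}$ the group $H^2$ of any torus vanishes, so the cocycle defined by $w$ lifts to
the normalizer of a split maximal torus, and $H^1(F^{\rm un},G)$ is trivial. Put
$$
X_i=\sum_{\tau\in\Gal(L/F)}\tau\xi_i\otimes\tau\eta
=\xi_i\otimes1+\sum_\tau(\tau\xi_i-\xi_i)\otimes\tau\eta\ \in\ \Tfr(F).
$$
The last sum has positive depth, because $\tau\xi_i-\xi_i\in pX_*$. If a root $\alpha$ does not
vanish on $Y$, then $v(d\alpha(X_i))=0=d_T(X_i)$ for some $i$, so $\alpha\notin\Lambda$. The Weyl
group of $M$ is therefore contained in $W_Y$, and does not contain $w$. By Proposition
7.2, no point is adapted to $T$.\qed

Unless $F$ has characteristic $2$, this torus is the connected centralizer of an
element of $\Tfr(F)$. So existence fails even for the kind of subgroup considered in
\cite{BS}. Here are three examples concerning the other hypotheses.
\medskip

\noi{\bf Example 9.1.} {\it Tameness of $G$ cannot be omitted from Theorem A.} Let $F$
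have characteristic $0$ and contain the $p$-th roots of unity, with $v(F^\times)=\ZZ$. Let
$\varpi^p$ be a uniformizer of $F$, and let $R\subset{\rm SL}_p$ be the norm one torus of
$F(\varpi)/F$. Put $G=({\rm SL}_p\times R)/\mu_p$ and $T=(R\times R)/\mu_p$, with $\mu_p$ embedded
diagonally. Since $G_{\rm der}={\rm SL}_p$, the prime $p$ is not a torsion prime.

Let $X=(\varpi,\varpi)\in\Tfr(F)$. For a character $\chi$ of $T$, $d\chi(X)/\varpi$ is an integral
combination of $p$-th roots of unity whose coefficients have sum divisible by $p$. So
$d_T(X)>1/p$. But for every $y$, projection to ${\rm PGL}_p$ gives
$d_y(X)\leq\max_{c\in F}v(\varpi-c)=1/p$. No point is adapted to $T$.
\medskip

\noi{\bf Example 9.2.} {\it Theorem B fails for $p=2$.} Let $T$ be the diagonal torus of
${\rm SL}_2$. We have $d_y({\rm diag}(1,-1))\geq0$ for $y=x_\alpha(c)a$ as soon as
$v(2c)+\alpha(a)\geq0$. So there are adapted points outside the apartment of $T$.
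\medskip

\noi{\bf Example 9.3.} {\it Maximal rank is needed, for every $p$.} Embed $\mathbb G_m$ in
${\rm GL}_2$ by $t\mapsto{\rm diag}(t^{p+1},t)$. The same computation gives adapted pairs $(x,y)$
with $y$ outside the building of the centralizer of $\mathbb G_m$.
\medskip

When $p$ is a torsion prime, some wild subgroups still admit compatible maps, and
Proposition 7.2 gives only a necessary condition for a given maximal torus. Is
there a criterion, in terms of the Galois action on $X_*(T)$ and its ramification
filtration, that decides whether a point adapted to $T$ exists?

\sect{References}

\begin{itemize}

\bibitem[AB]{AB} P. Abramenko and K. Brown, {\it Buildings: theory and
applications}, Graduate Texts in Math.\ 248, Springer, 2008.

\bibitem[Ad]{Ad} J. Adler, {\it Refined anisotropic $K$-types and supercuspidal
representations}, Pacific J. Math.\ 185, 1998, pp.~1--32.

\bibitem[BL]{BL} P. Broussous and B. Lemaire, {\it Building of ${\rm GL}(m,D)$ and
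centralizers}, Transform.\ Groups 7, 2002, pp.~15--50.

\bibitem[BS]{BS} P. Broussous and S. Stevens, {\it Buildings of classical groups
and centralizers of Lie algebra elements}, J. Lie Theory 19, 2009, pp.~55--78;
arXiv:math/0402228.

\bibitem[BT1]{BT1} F. Bruhat and J. Tits, {\it Groupes r\'eductifs sur un corps
local I, II}, Publ.\ Math.\ IH\'ES 41, 1972, and 60, 1984.

\bibitem[BT2]{BT2} F. Bruhat and J. Tits, {\it Sch\'emas en groupes et immeubles
des groupes classiques sur un corps local II}, Bull.\ Soc.\ Math.\ Fr.\ 115, 1987,
pp.~141--195.

\bibitem[Co]{Co} C. Cornut, {\it Filtrations and buildings}, Mem.\ Amer.\ Math.\
Soc.\ 266, 2020.

\bibitem[GY]{GY} W.T. Gan and J.-K. Yu, {\it Sch\'emas en groupes et immeubles des
groupes exceptionnels sur un corps local. Premi\`ere partie: le groupe $G_2$},
Bull.\ Soc.\ Math.\ Fr.\ 131, 2003, pp.~307--358.

\bibitem[KM]{KM} J.-L. Kim and F. Murnaghan, {\it Character expansions and
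unrefined minimal $K$-types}, Amer.\ J. Math.\ 125, 2003, pp.~1199--1234.

\bibitem[KP]{KP} T. Kaletha and G. Prasad, {\it Bruhat--Tits theory: a new
approach}, Cambridge Univ.\ Press, 2023.

\bibitem[KV]{KV} D. Kazhdan and Y. Varshavsky, {\it Endoscopic decomposition of
certain depth zero representations}, in Studies in Lie theory, Progr.\ Math.\ 243,
2006; arXiv:math/0408427.

\bibitem[La]{La} E. Landvogt, {\it Some functorial properties of the Bruhat--Tits
building}, J. Reine Angew.\ Math.\ 518, 2000, pp.~213--241.

\bibitem[Le]{Le} B. Lemaire, {\it Comparison of lattice filtrations and
Moy--Prasad filtrations for classical groups}, J. Lie Theory 19, 2009, pp.~29--54.

\bibitem[MP]{MP} A. Moy and G. Prasad, {\it Unrefined minimal $K$-types for
$p$-adic groups}, Invent.\ Math.\ 116, 1994, pp.~393--408.

\bibitem[PY]{PY} G. Prasad and J.-K. Yu, {\it On quasi-reductive group schemes},
J. Algebraic Geom.\ 15, 2006, pp.~507--549.

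\bibitem[Sk]{Sk} D. Skodlerack, {\it The centralizer of a classical group and
Bruhat--Tits buildings}, Ann.\ Inst.\ Fourier 63, 2013; arXiv:0903.4627.

\bibitem[St]{St} R. Steinberg, {\it Torsion in reductive groups}, Adv.\ Math.\ 15,
1975, pp.~63--92.

\bibitem[Zi]{Zi} P. Ziegler, {\it Normed fiber functors}, arXiv:2203.17073.

\end{itemize}

\end{document}
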